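\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hm}{Hm}
\DeclareMathOperator{\tr}{tr}
\title[Prescribing all singular times and orders]{Prescribing the times and orders of all singularities of a rotationally symmetric mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all lists of singular times and orders that occur for the level set flow of a closed strictly mean-convex hypersurface of revolution in $\R^{n+1}$, $n\ge2$. The only restriction is an elementary sign condition. In particular, degenerate neckpinches of arbitrary Angenent--Vel\'azquez orders can be produced at arbitrary prescribed times, by a flow that stays connected when the orders are odd. Up to a large dilation of the axis, the singular points and the leading coefficients can be prescribed as well. The construction extends to cylinders with axes of any dimension.
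\end{abstract}
\subjclass[2020]{53E10}
\keywords{Mean curvature flow, degenerate neckpinches, arrival time}
\maketitle

\section{Introduction}\label{sec:introduction}

A smooth closed embedded hypersurface $M(0)\subset\R^{n+1}$ with mean curvature $H>0$ moves inward under the mean curvature flow
\[
 \partial_tX=\vec H(X).
\]
The level set flow $M(t)$ continues this motion through singularities and sweeps out the enclosed region exactly once. It is therefore recorded by the \emph{arrival time} $U$, defined by $M(t)=\{U=t\}$; see Evans--Spruck \cite{ES}. White \cite{Whi03,Whi15} showed that all singularities are modeled on round spheres and cylinders. Colding--Minicozzi \cite{CM} showed that $U$ is twice differentiable and that its critical points are the singular points.

By a \emph{hypersurface of revolution} we mean a smooth closed hypersurface
\[
 \{(z,y)\in\R^n\times\R:\ |z|=u(y),\ y_-\le y\le y_+\},
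\]
where $u$ is smooth and positive on $(y_-,y_+)$ and vanishes at the endpoints. Altschuler--Angenent--Giga \cite{AAG} proved that its flow has finitely many singular points. For each $m\ge3$, Angenent--Vel\'azquez \cite{AV} constructed examples whose first singularity is governed by the Hermite polynomial of degree $m$. The asymptotics at general cylindrical singularities were studied by Sun--Xue \cite{SX} and Sun--Wang--Xue \cite{SWX}. Recently Fang--Han--Wang \cite{FHW} proved, without symmetry, that every isolated degenerate neckpinch of a closed mean-convex flow has a finite order $m$.

These results attach to the flow of a mean-convex hypersurface of revolution a finite list of times and orders. We ask which lists occur. Most constructions of prescribed singularities concern the first singular time \cite{AV,CLSZ,Ch2,Tsi}. The closest earlier result is due to Chen \cite{Ch1}, who constructed, for every $N$, a flow in $\R^3$ that stays connected and has a neckpinch with $m=3$ at each of its first $N$ singular times. The necks there are inserted at widely separated scales, and the singular times are produced by the construction.

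To state our results, let $n=k+d$ with $k,d\ge1$, write $X=(z,y)\in\R^{k+1}\times\R^d$, and call $\{z=0\}$ the \emph{axis}. For a polynomial $p(y)$, set
\begin{equation}\label{eq:hat}
 s=\frac{|z|^2}{2k},\qquad \widehat p(X)=\sum_{i\ge0}\frac{(-s)^i}{i!}\Delta^ip(y).
\end{equation}
Thus $T-s$ is the arrival time of a shrinking cylinder $\mathbb S^k\times\R^d$. If $p$ is homogeneous, then $\widehat p$ is homogeneous in $X$ of the same degree. Hypersurfaces of revolution correspond to $d=1$. In this case we put
\[
 h_m=\widehat{y^m}=s^{m/2}\Hm_m(y/\sqrt s),
\]
where $\Hm_m$ is the monic Hermite polynomial for the weight $e^{-\rho^2/4}$. A singular point $(0,q)$ with singular time $T$ has \emph{order} $m\ge3$ and \emph{coefficient} $c\ne0$ if
\begin{equation}\label{eq:order}
 U(z,q+y)=T-s+c\,h_m(X)+o(|X|^m).
\end{equation}
Such a point is a degenerate cylindrical singularity in the sense of \cite{SWX}. In Subsection~\ref{sec:proofs} we deduce from \eqref{eq:order} the Angenent--Vel\'azquez asymptotics in the parabolic, intermediate and tip regions. Round points and nondegenerate neckpinches are said to have \emph{order} $2$. Every singular point has an order, by Proposition~\ref{prop:order}.

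\begin{theorem}\label{thm:main}
Let $n\ge2$ and $N\ge1$. Let $T_1,\dots,T_N$ be positive numbers, let $m_1,\dots,m_N\ge2$ be integers, and set $T_0=T_{N+1}=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a strictly mean-convex hypersurface of revolution in $\R^{n+1}$ whose level set flow has exactly $N$ singular points, extinction included, such that the $j$th point along the axis has singular time $T_j$ and order $m_j$.
\item[(b)] For $j=1,\dots,N$,
\begin{equation}\label{eq:sign}
 (-1)^{m_j}(T_{j-1}-T_j)(T_{j+1}-T_j)>0.
\end{equation}
\end{enumerate}
Suppose that \textup{(b)} holds, that $y_1<\dots<y_N$, and that $c_j(T_{j+1}-T_j)>0$ for all $j$. Then for every sufficiently large $L$ we can also arrange that the $j$th singular point is $(0,Ly_j)$ and, if $m_j\ge3$, that its coefficient is $c_jL^{-m_j}$.
\end{theorem}

Condition \eqref{eq:sign} says that neighboring times are distinct, and that the order is even exactly at the local extrema of the sequence $0,T_1,\dots,T_N,0$. Singular points that are not neighbors may appear simultaneously. The main theorem of \cite{Ch1} is contained in the case $n=2$, $m_i=3$ of the following consequence.

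\begin{corollary}\label{cor:first}
Let $n\ge2$, let $0<T_1<\dots<T_N<T_*$, and let $m_1,\dots,m_N\ge2$ be integers. There is a strictly mean-convex hypersurface of revolution in $\R^{n+1}$ whose singular times are exactly $T_1,\dots,T_N,T_*$. At time $T_i$ there is exactly one singular point, a neckpinch of order $m_i$. At time $T_*$ every component shrinks to a round point. If all $m_i$ are odd, the flow is connected until extinction.
\end{corollary}

The existence part of Theorem~\ref{thm:main} is the case $d=1$ of a more general result, which realizes the critical points of a given function as the singularities of a flow.

\begin{theorem}\label{thm:general}
Let $k,d\ge1$, and let $\Omega\subset\R^d$ be a bounded connected smooth domain. Let $P$ be smooth near $\overline\Omega$, with $P>0$ in $\Omega$ and with $P=0$, $\nabla P\ne0$ on $\partial\Omega$. Suppose that the critical points of $P$ in $\Omega$ are $y_1,\dots,y_N$, and that
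\[
 P(y_j+y)=T_j+P_j(y)+O(|y|^{m_j+1}),
\]
where $P_j$ is a homogeneous polynomial of degree $m_j\ge2$ with $\nabla P_j\ne0$ off the origin. If $d\ge2$, assume $m_j\ge3$ for all $j$.

Then for every sufficiently large $L$ there is a closed strictly mean-convex $O(k+1)$-invariant hypersurface in $\R^{k+1}\times\R^d$, isotopic to $\{s=P(y),\ y\in\overline\Omega\}$, whose level set flow is singular exactly at the points $(0,Ly_j)$, at the respective times $T_j$. If $m_j\ge3$, then
\begin{equation}\label{eq:general}
 U(z,Ly_j+y)=T_j-s+L^{-m_j}\widehat{P_j}(X)+O(|X|^{m_j+1/20}).
\end{equation}
If $d=1$, the hypersurface is a hypersurface of revolution, and a point with $m_j=2$ is a nondegenerate neckpinch or a round point according as $P''(y_j)>0$ or $P''(y_j)<0$.
\end{theorem}

Every such $\Omega$ carries a function $P$ as in the theorem: precompose a Morse function, near each critical point, with a radial map equal to $y\mapsto|y|^2y$ near that point. We do not treat critical points with nonzero Hessian when $d\ge2$, and we make no claim about small $L$.

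\subsection{Proof ideas}

We compress all the singularities into the last moments of a single, nearly cylindrical flow. Its arrival time is $-s+v$ with $v$ of size $\eps$, and to first order $v$ solves the heat equation $v_s+\Delta_yv=0$. We choose the initial data so that $v\approx\eps P$ on the axis. The required hypersurface is a late time slice of this flow, dilated by $L=\eps^{-1/2}$.

The main estimate, Proposition~\ref{prop:caloric}, shows that the heat equation approximates both $v$ and $\nabla_yv$ all the way to the axis, regardless of the tips and singularities found there. It rests on a localized maximum principle for quotients of Jacobi fields by $H$. Dividing by $H$ is a classical device, used through singularities in \cite{Whi15}. We iterate the estimate across scales, in the manner of Savin's small perturbation method \cite{Sav}, and fix all parameters at once by Brouwer's theorem. This step is a Lyapunov--Perron form of the Wa\.zewski box argument of \cite{AV,CLSZ,Ch1}. Topological arguments that prescribe blow-up points also appear in \cite{Mer,Ch2}. The estimate for $\nabla_yv$ excludes further singular points. For the points of order two and for the converse, we count intersections in the spirit of \cite{Ang88,AAG}.

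Section~\ref{sec:preliminary} contains the estimates for the arrival time. Section~\ref{sec:construction} contains the construction and the proofs of the results above.

\section{Preliminaries}\label{sec:preliminary}
\subsection{The arrival time}\label{sec:arrival}

From now on, an \emph{arrival time} is the arrival time of a compact smooth strictly mean-convex domain $K$, plus a constant. It is \emph{symmetric} if it depends only on $(s,y)$.

We use the following results of \cite{CM}. An arrival time $U$ is twice differentiable everywhere, its critical points are the singular points of the flow, and it is smooth at all other points, which we call \emph{regular}. At a singular point the tangent flow is a shrinking $\mathbb S^l\times\R^{n-l}$ with $1\le l\le n$, and $\nabla^2U=-\pi/l$, where $\pi$ is the orthogonal projection onto the $(l+1)$-plane containing the sphere. At a regular point put
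\[
 g=|\nabla U|=1/H,\qquad \nu=\nabla U/g,\qquad a=I-\nu\otimes\nu .
\]
There the flow equation reads
\begin{equation}\label{eq:pde}
 \tr(a\nabla^2U)=-1.
\end{equation}

The linearization of \eqref{eq:pde} is
\[
 \cL f=\tr(a\nabla^2f)-\frac2g\langle a\nabla g,\nabla f\rangle .
\]
Since \eqref{eq:pde} is invariant under translations and parabolic dilations, $\cL$ annihilates
\begin{equation}\label{eq:kernel}
 1,\qquad \partial_iU,\qquad (X-X_0)\cdot\nabla U-2U\quad(X_0\in\R^{n+1}).
\end{equation}
From $\cL\partial_iU=0$, the chain rule and \eqref{eq:pde} we get
\begin{equation}\label{eq:Lg}
 \cL g=\frac{|a\nabla^2U\,a|^2}{g}\ge\frac1{ng}.
\end{equation}
In particular $g$ attains its maximum on $\partial K$, so $H\ge\min_{\partial K}H$ throughout the flow.

Suppose that $\partial K$ has interior and exterior tangent balls of radius $\alpha/H$ at each point. Haslhofer--Kleiner \cite[Thms.~1.5 and 1.8]{HK} proved that $|\nabla^jA|\le C(n,j,\alpha)r^{-j-1}$ at each point of the level set flow where $H\le1/r$ and the elapsed time is at least $r^2$. Together with short-time smoothness and the lower bound for $H$, this gives $|\nabla^jA|\le C_jH^{j+1}$ at all regular points. Now $\nabla U=\nu/H$, and differentiation in the direction $\nu$ is $H^{-1}\partial_t$. The evolution equations for $\nu$ and $A$ therefore give
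\begin{equation}\label{eq:bounds}
 |\nabla^jU|\le\Lambda_j\,g^{2-j}\qquad(j\ge2)
\end{equation}
at regular points. In particular $\nabla^2U$ is bounded everywhere. The $\Lambda_j$ are unchanged by parabolic dilation. They can be chosen uniformly for any family of initial hypersurfaces with uniform bounds for $1/H$, for $1/\alpha$ and for each $|\nabla^jA|$. Constants in this section may depend on $n$ and the $\Lambda_j$.

For a hypersurface of revolution, every $M(t)$ is obtained by rotating the graph of a function $u(\cdot,t)$ that is smooth where it is positive, and all singular points lie on the axis \cite{AAG}.

We also need the standard comparison principle.

\begin{lemma}\label{lem:comparison}
Let $U,U'$ be arrival times, or functions of the form $T-s$, defined on the closure of a bounded open set $G$. Then $U-U'$ attains its maximum over $\overline G$ on $\partial G$.
\end{lemma}
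\begin{proof}
It suffices to show that $U-\lambda U'$ has no interior maximum for $\lambda>1$. At such a point, $\nabla U=\lambda\nabla U'$ and $\nabla^2U\le\lambda\nabla^2U'$. If the gradients are nonzero, \eqref{eq:pde} gives $-1\le-\lambda$, which is false. Otherwise $\pi/l\ge\lambda\pi'/l'$. The range of $\pi$ then contains that of $\pi'$, so $l\ge l'$, and also $1/l\ge\lambda/l'$. This is again impossible.
\end{proof}

\subsection{A maximum principle through singularities}

The next lemma says that the influence of boundary values decays exponentially on the scale of $1/H$.

\begin{lemma}\label{lem:tube}
There is $\lambda>0$, depending only on $n$ and $\Lambda_2$, with the following property. Let $G\subset K$ be open, with $g\le\sigma$ in $G$, and let $f$ be a linear combination of the functions \eqref{eq:kernel}. Then
\[
 |f(X_1)|\le6\sup_{X\in\partial G}e^{-\lambda|X-X_1|/\sigma}|f(X)|\qquad(X_1\in G).
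\]
\end{lemma}
\begin{proof}
By scaling, assume $\sigma=1$. Choose $\mu\in(0,1)$ with $(1-\mu)\Lambda_2^2\le1/(2n)$. By \eqref{eq:Lg} and $|\nabla g|\le\Lambda_2$, at regular points we have
\[
 \cL g^\mu=\mu g^{\mu-1}\Bigl(\cL g-(1-\mu)\frac{|a\nabla g|^2}g\Bigr)\ge\frac\mu{2n}\,g^{\mu-2}.
\]
For $0<\lambda\le1$, set $\chi=\exp\bigl(\lambda\sqrt{1+|X-X_1|^2}\bigr)$ and $\Theta=(2-g^\mu)\chi$. Then $|\nabla\chi|+|\nabla^2\chi|\le C\lambda\chi$. Since $g\le1$,
\[
 \cL\Theta=(2-g^\mu)\cL\chi-2\langle a\nabla\chi,\nabla g^\mu\rangle-\chi\cL g^\mu
 \le\Bigl(C\lambda g^{-1}-\frac\mu{2n}g^{\mu-2}\Bigr)\chi<0
\]
if $\lambda$ is small.

Let $S$ be larger than the supremum in the statement, and put $F=\pm f-S\Theta$. Then $F<0$ on $\partial G$. Since $\cL F>0$, the function $F$ has no local maximum at a regular point. Let $X_*\in G$ be singular, and let $e$ be a unit vector in the range of $\nabla^2U(X_*)$. Then $g(X_*+te)\ge|t|/(2n)$ for small $t$. Now $F$ is the sum of $S\chi g^\mu$ and a locally Lipschitz function, and $\mu<1$. Hence $F(X_*+te)>F(X_*)$ for small $t\ne0$. Thus $F$ has no interior maximum, and $F<0$ in $G$. The lemma follows from $\Theta(X_1)<6$.
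\end{proof}

If $v=U+s-T$ and $X_0$ lies on the axis, then $\partial_{y_i}v$ and $(X-X_0)\cdot\nabla v-2v$ are admissible in Lemma~\ref{lem:tube}. We will recover $v$ from the second function by means of the inequality
\begin{equation}\label{eq:ray}
 |\phi(x)|\le|\phi(x_1)|+\tfrac12\sup_{0<t<x_1}|t\phi'(t)-2\phi(t)|\qquad(0\le x\le x_1).
\end{equation}
It holds for every $\phi\in C^1([0,x_1])$, as one sees by integrating $(\phi/t^2)'=(t\phi'-2\phi)/t^3$.

\subsection{Approximation by the heat equation}

Let $Q_r=\{|z|<r,\ |y|<r\}$ and $\|f\|_r=\sup_{Q_r}|f|$. We call $h$ \emph{caloric} if it is a smooth function of $(s,y)$, up to $s=0$, with
\[
 h_s+\Delta_yh=0.
\]
This is the heat equation with time $-s$, and $Q_r$ is a parabolic cylinder whose final time slice lies on the axis. The interior estimates for the heat equation give $r^j\|\nabla^jh\|_{\kappa r}\le C_{j,\kappa}\|h\|_r$ for $\kappa<1$.

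Let $U$ be a symmetric arrival time defined on $Q_r$, let $T\in\R$, and put
\[
 v=U+s-T,\qquad \beta=\tfrac1{20},\qquad E(r)=\|v\|_r\bigl(\|v\|_r/r^2\bigr)^\beta .
\]

\begin{proposition}\label{prop:caloric}
For each $\kappa\in(0,1)$ there are $\eps_0,C>0$ with the following property. If $\|v\|_r\le\eps_0r^2$, then there is a caloric function $h$ on $Q_{\kappa r}$ such that $|h|\le\|v\|_r$ and
\[
 \|v-h\|_{\kappa r}+r\|\nabla_y(v-h)\|_{\kappa r}\le CE(r).
\]
The same bound holds for the full gradient where $|z|\ge r(\|v\|_r/r^2)^\beta$.
\end{proposition}
\begin{proof}
Assume $r=1$ and $\eps=\|v\|_1>0$. Put $\sigma=\eps^\beta$, so that $\eps=\sigma^{20}$, and fix $\kappa<\kappa_1<\kappa_2<\kappa_3<1$. Since $\nabla^2v$ is bounded, interpolation gives $|\nabla v|\le C\sqrt\eps$ in $Q_{\kappa_3}$. Hence, in this set, $g\ge\sigma/C$ where $|z|\ge\sigma/4$, and $g\le C\sigma$ where $|z|\le\sigma$.

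We first work away from the axis. By \eqref{eq:bounds}, $\sigma^{40}|\nabla^{40}v|\le C$ where $|z|\ge\sigma/4$. Interpolating with $|v|\le\eps$ on balls of radius $\sigma/4$ gives
\begin{equation}\label{eq:interp}
 |\nabla^jv|\le C\eps^{1-2/40}\sigma^{-j}=C\eps\sigma^{-1-j}\qquad(j=1,2)
\end{equation}
on $Q_{\kappa_2}\cap\{|z|\ge\sigma/2\}$. Equation \eqref{eq:pde} is equivalent to
\[
 \tr(a\nabla^2v)=\frac{|\nabla_yv|^2}{kg^2}.
\]
On the set just considered, $\nu=-(z/|z|,0)+O(|\nabla v|/\sigma)$. Replacing $\nu$ by $-(z/|z|,0)$ turns the left side into $v_s+\Delta_yv$. Therefore \eqref{eq:interp} gives $|v_s+\Delta_yv|\le C\eps^2\sigma^{-6}$ there.

Let $h$ be the caloric function on $Q_{\kappa_2}$ that agrees with $v$ on $\partial Q_{\kappa_2}$, which is the parabolic boundary. Then $|h|\le\eps$, and $|\nabla h|+|\nabla^2h|\le C\eps$ on a fixed neighborhood of $\overline{Q_{\kappa_1}}$. The maximum principle for the heat equation gives $|v-h|\le C\eps^2\sigma^{-6}$ where $|z|\ge\sigma/2$. Interpolating with \eqref{eq:interp} on balls of radius $\sigma^4$, we obtain
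\begin{equation}\label{eq:outer}
 |v-h|+|\nabla(v-h)|\le C(\eps^2\sigma^{-10}+\eps\sigma)\le C\eps\sigma
 \quad\text{on }\overline{Q_{\kappa_1}}\cap\{|z|\ge\sigma\}.
\end{equation}
Since $E(1)=\eps\sigma$, it remains to treat points $X_1=(z_1,y_1)\in Q_\kappa$ with $|z_1|<\sigma$.

Put $X_0=(0,y_1)$ and $G=\{|z|<\sigma,\ |y|<\kappa_1\}$. Let $f$ be one of the functions
\[
 \partial_{y_i}v-\partial_{y_i}h(X_0),\qquad (X-X_0)\cdot\nabla v-2\bigl(v-h(X_0)\bigr).
\]
On the part $|z|=\sigma$ of $\partial G$, \eqref{eq:outer} gives $|f(X)|\le C\eps(\sigma+|X-X_1|)$. On the rest of $\partial G$ we have $|f|\le C$ and $|X-X_1|\ge\kappa_1-\kappa$. Since $g\le C\sigma$ in $G$, Lemma~\ref{lem:tube} yields
\[
 |f(X_1)|\le C\eps\sigma+Ce^{-1/(C\sigma)}\le C\eps\sigma .
\]
The first choice of $f$ gives $|\nabla_yv(X_1)-\nabla_yh(X_0)|\le C\eps\sigma$. For the second choice, the bound holds for all $|z_1|<\sigma$, and we apply \eqref{eq:ray} to $v-h(X_0)$ along rays in the slice $y=y_1$. With \eqref{eq:outer}, this gives $|v(X_1)-h(X_0)|\le C\eps\sigma$. Finally, $h$ and $\nabla h$ change by at most $C\eps\sigma$ between $X_0$ and $X_1$.
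\end{proof}

Let $\cH_m=\{\widehat p:\deg p\le m\}$. This is the space of caloric polynomials of degree at most $m$ in $X$, and it contains the Taylor polynomial of degree $m$ at the origin of any caloric function. Let $\Pi_r$ be the $L^2(Q_r)$-orthogonal projection onto $\cH_m$. By scaling and equivalence of norms,
\begin{equation}\label{eq:poly}
 \|\Pi_rf\|_r\le C\|f\|_r,\qquad \|\psi\|_R\le C(R/r)^m\|\psi\|_r\quad(\psi\in\cH_m,\ R\ge r).
\end{equation}
Set $D(r)=\|v-\Pi_rv\|_r$, and let $\eps_0$ correspond to $\kappa=1/2$.

\begin{lemma}\label{lem:step}
For each $m$ there is $C_0$ such that, for all $0<\theta\le1/4$,
\begin{equation}\label{eq:increment}
 \|\Pi_{\theta r}v-\Pi_rv\|_{\theta r}\le C_0D(r).
\end{equation}
If $\|v\|_r\le\eps_0r^2$, then also
\begin{align}
 D(\theta r)&\le C_0\theta^{m+1}D(r)+C_0E(r),\label{eq:decay}\\
 r\|\nabla_y(v-\psi)\|_{r/4}&\le C_0\|v-\psi\|_r+C_0E(r)\qquad(\psi\in\cH_m).\label{eq:gradient}
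\end{align}
\end{lemma}
\begin{proof}
The polynomial in \eqref{eq:increment} is $\Pi_{\theta r}(v-\Pi_rv)$, so \eqref{eq:poly} applies. Let $h$ be given by Proposition~\ref{prop:caloric}. The caloric function $h-\Pi_rv$ is bounded by $D(r)+CE(r)$ on $Q_{r/2}$. On $Q_{\theta r}$ it therefore differs from its Taylor polynomial of degree $m$ by at most $C\theta^{m+1}(D(r)+E(r))$. So on $Q_{\theta r}$ the function $v$ is within $C\theta^{m+1}D(r)+CE(r)$ of $\cH_m$, and \eqref{eq:poly} gives \eqref{eq:decay}. The interior gradient estimate for $h-\psi$ gives \eqref{eq:gradient}.
\end{proof}

\section{The construction}\label{sec:construction}

We first define a finite-dimensional family of nearly cylindrical flows, and then select one of them by a fixed point argument. We use the resulting solutions to describe the singular points of an arbitrary mean-convex hypersurface of revolution. Finally we exclude unwanted singular points and prove the main results.

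\subsection{The initial hypersurfaces}\label{sec:initial}

Let $P$ be as in Theorem~\ref{thm:general}, and put $X_j=(0,y_j)$ and $\bar m=\max_jm_j$. Fix a bounded smooth domain $\Omega'\supset\overline\Omega$ such that $P<0$ and $\nabla P\ne0$ on $\overline{\Omega'}\setminus\overline\Omega$. Trigonometric polynomials of a fixed large period are dense in $C^{\bar m+1}(\overline{\Omega'})$. Hence their $\bar m$-jets at $y_1,\dots,y_N$ can be prescribed arbitrarily, and we can approximate $P$ by a trigonometric polynomial $\Phi_0$ with the same $\bar m$-jets at these points. Near $y_j$ we have $|\nabla P|\ge|y-y_j|^{m_j-1}/C$. So, for a close enough approximation, the critical points of $\Phi_0$ in $\overline{\Omega'}$ are exactly the $y_j$, we have $\Phi_0<0$ on $\partial\Omega'$, and $\{s=\Phi_0(y),\ y\in\Omega'\}$ is isotopic to $\{s=P(y),\ y\in\overline\Omega\}$.

Our parameter is $\bp=(p_1,\dots,p_N)$, where $p_j\in\cH_{m_j}$ if $m_j\ge3$, and $p_j\in\cH_1$ if $m_j=2$. It ranges over the compact convex set $\mathcal B=\{\max_j\|p_j\|_1\le1\}$. Choose trigonometric polynomials $\Phi_\bp$ such that $\Phi_\bp-\Phi_0$ is linear in $\bp$ and has the $\bar m$-jet $p_j(0,y-y_j)$ at each $y_j$. The series in \eqref{eq:hat} converges for trigonometric polynomials. It defines caloric functions $\widehat\Phi_\bp$, bounded with all derivatives for $s\le1$, and
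\begin{equation}\label{eq:jets}
 \widehat\Phi_\bp(X_j+X)=T_j+\widehat{P_j}(X)+p_j(X)+O(|X|^{m_j+1})
\end{equation}
uniformly in $\bp\in\mathcal B$.

Fix a smooth convex function $\zeta$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For small $\eps>0$, define
\[
 K_{\eps,\bp}=\bigl\{s+\zeta(|y|-1/\eps)-\eps\,\widehat\Phi_\bp|_{s=1}(y)\le1\bigr\}.
\]
Near the boundary, all derivatives of the defining function are bounded and its gradient is bounded below, uniformly in $\eps$ and $\bp$. The trace of its Hessian on any hyperplane is at least $1-C\eps$. These domains are therefore strictly mean-convex, and their arrival times satisfy $g\le C$ and \eqref{eq:bounds} with uniform constants. For $d=1$ they are bounded by hypersurfaces of revolution.

Let $U_{\eps,\bp}$ be the arrival time normalized to equal $-1$ on $\partial K_{\eps,\bp}$, and put $v_{\eps,\bp}=U_{\eps,\bp}+s$. Lemma~\ref{lem:comparison} on $K_{\eps,\bp}\cap K_{\eps,\bp'}$, together with $g\le C$, shows that $U_{\eps,\bp}$ depends continuously on $\bp$ in $C^0$. By the Hessian bound, the dependence is also continuous in $C^1_{\rm loc}$.

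\begin{lemma}\label{lem:linear}
We have $|v_{\eps,\bp}|\le C\eps$ on $K_{\eps,\bp}\cap\{|y|\le1/(2\eps)\}$. As $\eps\downarrow0$,
\[
 \eps^{-1}v_{\eps,\bp}\to\widehat\Phi_\bp,\qquad \eps^{-1}\nabla_yv_{\eps,\bp}\to\nabla_y\widehat\Phi_\bp
\]
locally uniformly on $\{s<1\}$, and uniformly in $\bp\in\mathcal B$. Off the axis the first convergence holds in $C^1_{\rm loc}$.
\end{lemma}
\begin{proof}
We omit the subscripts. Over $|y|\le1/\eps$, the boundary of $K$ is $C\eps$-close in $C^2$ to the cylinder $\{s=1\}$. On this part of the boundary $v=\eps\widehat\Phi_\bp|_{s=1}$, and $\nabla U=\nu/H$ gives $|\nabla v|\le C\eps$. On all of $K$, $v$ and $\nabla v$ are uniformly bounded. Let $X_1=(z_1,y_1)$ with $|y_1|\le1/(2\eps)$, and put $X_0=(0,y_1)$. Lemma~\ref{lem:tube}, applied in the interior of $K$ to $(X-X_0)\cdot\nabla v-2v$, gives
\[
 |z\cdot\nabla_zv-2v|\le C\eps\quad\text{at }X_1.
\]
By \eqref{eq:ray}, $|v|\le C\eps$ for $|y|\le1/(2\eps)$, and hence also $|z\cdot\nabla_zv|\le C\eps$ there.

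Take any sequence with $\eps\to0$ along which the parameters converge to some $\bp$. Apply Proposition~\ref{prop:caloric} on translates of $Q_r$ along the axis, with $r<\sqrt{2k}$ and $\kappa<1$ arbitrary. A subsequence of $v/\eps$ then converges, in the stated senses, to a bounded caloric function on $\{s<1\}$. By the bound on $z\cdot\nabla_zv$, the limit tends uniformly to $\widehat\Phi_\bp|_{s=1}$ as $s\uparrow1$. By uniqueness for bounded solutions of the heat equation, it equals $\widehat\Phi_\bp$.
\end{proof}

\subsection{The fixed point argument}\label{sec:fixed}

When we work near $X_j$, we translate it to the origin and write $V_j=\eps^{-1}v_{\eps,\bp}-T_j$.

\begin{proposition}\label{prop:fixed}
There are $r_0,C>0$ such that, for every sufficiently small $\eps$, some parameter $\bp_\eps\in\mathcal B$ has the following properties. Each $X_j$ is a critical point of $U_{\eps,\bp_\eps}$ with value $\eps T_j$. If $m_j\ge3$, then
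\begin{equation}\label{eq:fixed}
 \|V_j-\widehat{P_j}\|_r+r\|\nabla_y(V_j-\widehat{P_j})\|_{r/4}\le Cr^{m_j+\beta}\qquad(0<r\le r_0).
\end{equation}
Moreover, $\bp_\eps\to0$ as $\eps\downarrow0$.
\end{proposition}
\begin{proof}
We define a map $\mathcal F=(\mathcal F_1,\dots,\mathcal F_N)$ on $\mathcal B$ whose zeros have these properties. If $m_j=2$, set
\[
 \mathcal F_j(\bp)=V_j(0)+y\cdot\nabla_yV_j(0)\in\cH_1 .
\]
This is continuous in $\bp$, and it tends uniformly to $p_j$ by Lemma~\ref{lem:linear} and \eqref{eq:jets}.

Suppose that $m=m_j\ge3$, and write $V=V_j$. We apply Lemma~\ref{lem:step} to $\eps V$. Fix $\theta\le1/4$ with $C_0\theta^{m+1}\le\frac12\theta^{m+\beta}$. For a small $r_0$, to be chosen, put
\[
 r_i=\theta^ir_0,\qquad D_i=\|V-\Pi_{r_i}V\|_{r_i}.
\]
The constants $C$ in this proof do not depend on $r_0,\eps,\bp$ or $i$. Let $R_i$ be the radial retraction of $\cH_m$ onto the ball $\{\|\psi\|_{r_{i+1}}\le C_0r_i^{m+\beta}\}$. Define
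\[
 \psi_i=R_i\bigl(\Pi_{r_{i+1}}V-\Pi_{r_i}V\bigr),\qquad
 \mathcal F_j(\bp)=\Pi_{r_0}V-\widehat{P_j}+\sum_{i\ge0}\psi_i .
\]
By \eqref{eq:poly},
\begin{equation}\label{eq:tail}
 \sum_{l\ge i}\|\psi_l\|_R\le CR^mr_i^\beta\qquad(R\ge r_i).
\end{equation}
So the series converges uniformly, and $\mathcal F_j$ is continuous. If $\eps$ is small depending on $r_0$, then Lemma~\ref{lem:linear} and \eqref{eq:jets} give $\|V-\widehat{P_j}-p_j\|_{r_0}\le Cr_0^{m+1}$. Consequently
\[
 D_0\le Cr_0^{m+1},\qquad \|\mathcal F_j(\bp)-p_j\|_1\le Cr_0^\beta .
\]
Fix $r_0$ so small that the right sides are at most $r_0^{m+\beta}$ and $1$, respectively, for every such $j$. For small $\eps$, the map $\bp\mapsto\bp-\mathcal F(\bp)$ then sends $\mathcal B$ into itself. Brouwer's theorem gives $\bp_\eps$ with $\mathcal F(\bp_\eps)=0$.

For this parameter and $m=m_j\ge3$, we claim that $D_i\le r_i^{m+\beta}$ for all $i$. This holds for $i=0$. Suppose it holds up to $i$. By \eqref{eq:increment}, the retractions $R_0,\dots,R_i$ do not alter their arguments. The first terms of the series telescope, and $\mathcal F_j=0$ becomes
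\[
 \Pi_{r_i}V-\widehat{P_j}=-\sum_{l\ge i}\psi_l .
\]
By \eqref{eq:tail} and the bound on $D_i$,
\begin{equation}\label{eq:induct}
 \|V-\widehat{P_j}\|_{r_i}\le Cr_i^{m+\beta}.
\end{equation}
Thus $\|\eps V\|_{r_i}\le C\eps r_i^m\le\eps_0r_i^2$. Since $m\ge3$, we also have $E(r_i)\le C\eps^{1+\beta}r_i^{m+\beta}$. Now \eqref{eq:decay} gives
\[
 D_{i+1}\le\tfrac12r_{i+1}^{m+\beta}+C\eps^\beta r_i^{m+\beta}\le r_{i+1}^{m+\beta},
\]
provided that $\eps$ is small, independently of $i$. This proves the claim, and with it \eqref{eq:induct} for all $i$. Estimate \eqref{eq:fixed} follows from \eqref{eq:induct} and \eqref{eq:gradient}.

For every $j$ we now have $V_j(0)=0$ and $\nabla_yV_j(0)=0$, while $\nabla_zU$ vanishes on the axis by symmetry. So $X_j$ is a critical point with value $\eps T_j$. Finally, let $\bp$ be a limit point of $\bp_\eps$ as $\eps\downarrow0$. By Lemma~\ref{lem:linear}, these two identities and \eqref{eq:fixed} pass to $\widehat\Phi_\bp-T_j$. Then \eqref{eq:jets} forces $\bp=0$.
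\end{proof}

\subsection{Singular points of hypersurfaces of revolution}\label{sec:order}

In this subsection $d=1$, and we regard symmetric functions as functions on the half-plane with coordinates $(|z|,y)$. Let $\Sigma$ be a closed topological disk in this half-plane, bounded by a segment of the axis and an arc $\Gamma$.

\begin{lemma}\label{lem:nodal}
Let $W=U-U'$ on $\Sigma$, where $U,U'$ are symmetric and as in Lemma~\ref{lem:comparison}. Let $\gamma_0,\dots,\gamma_m$, $m\ge1$, be open line segments in the interior of $\Sigma$, issuing in this angular order from a point $X_0\notin\Gamma$ of the axis. Suppose that $W$ has a strict sign on each $\gamma_i$, and that these signs alternate. Then $\Gamma\cap\{W>0\}$ has at least as many components as there are segments on which $W>0$. The same holds for $W<0$.
\end{lemma}
\begin{proof}
Let $G_i$ be the component of $\Sigma\cap\{W\ne0\}$ containing $\gamma_i$. Each $G_i$ meets $\Gamma$. Otherwise its rotation would be an open set with $W=0$ on its boundary, contrary to Lemma~\ref{lem:comparison}. It therefore suffices to show that the $G_i$ are distinct.

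Suppose that $G_i=G_l$ with $i<l$, so that $l\ge i+2$. There is a Jordan curve in $(G_i\cap\operatorname{int}\Sigma)\cup\{X_0\}$ that follows $\gamma_i$ and $\gamma_l$ near $X_0$. It encloses the initial part of $\gamma_{i+1}$. It is disjoint from $G_{i+1}$, because $W(X_0)=0$ and $W$ has opposite signs on $G_i$ and $G_{i+1}$. Hence $G_{i+1}$ does not meet $\Gamma$, a contradiction.
\end{proof}

Since $\Hm_m$ has $m$ simple real zeros, $h_m$ has alternating signs on $m+1$ rays from the origin. For $m=2$ the signs are $+,-,+$.

The finiteness of the order in the next proposition is also a consequence of \cite{AAG} and \cite[Thm.~1.1]{FHW}. We give a direct proof, which provides the form of the expansion that we need.

\begin{proposition}\label{prop:order}
Let $U$ be the arrival time of a strictly mean-convex hypersurface of revolution, with a singular point at the origin at time $T$. Then this point has an order $m\ge2$, and $v=U+s-T$ satisfies
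\begin{equation}\label{eq:expansion}
 \|v-c(r)h_m\|_r+r\|\partial_y(v-c(r)h_m)\|_r=o\bigl(|c(r)|r^m\bigr)\qquad(r\downarrow0).
\end{equation}
Here $c(r)$ is the coefficient if $m\ge3$, it is $-1/(2n)$ at a round point, and it is $1/(4|\log r|)$ at a nondegenerate neckpinch.
\end{proposition}
\begin{proof}
The Hessian at the origin is $O(n)$-invariant and has rank at least two. So either the point is round and $v=-h_2/(2n)+o(|X|^2)$, or $\|v\|_r=o(r^2)$. In the first case \eqref{eq:expansion} follows from twice differentiability. Assume the second case. Then $E(r)=o(\|v\|_r)$, and by \eqref{eq:gradient} it suffices to estimate the first term of \eqref{eq:expansion}.

\emph{Step 1: the quadratic mode.} Use Lemma~\ref{lem:step} with $m=2$, $C_0\theta\le1/4$ and $r_i=\theta^i$. Let $c_i$ be the coefficient of $h_2$ in $\Pi_{r_i}v$, and put $\delta_i=D(r_i)/r_i^2$. Since $v$ and $\partial_yv$ vanish at the origin, the definition of $D$ and \eqref{eq:gradient} control the other two coefficients, and
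\[
 \|v-c_ih_2\|_{r_i}\le C\bigl(D(r_i)+E(r_i)\bigr).
\]
Hence $\|v\|_{r_i}\le C(|c_i|+\delta_i)r_i^2$ for large $i$. By \eqref{eq:increment} and \eqref{eq:decay},
\[
 |c_{i+1}-c_i|\le C_1\delta_i,\qquad \delta_{i+1}\le\tfrac12\delta_i+o(1)|c_i|.
\]

Suppose that $4C_1\delta_i<|c_i|$ for infinitely many $i$. For such $i$ we have $|c_{i+1}|\ge\frac34|c_i|$, and so $\delta_{i+1}/|c_{i+1}|\le\frac23\delta_i/|c_i|+o(1)$. The inequality therefore persists for all large $i$, and $\delta_i/|c_i|\to0$. Thus $c_{i+1}/c_i\to1$ and $\|v-c_ih_2\|_{r_i}=o(|c_i|r_i^2)$. On $M(t)$ we have $s=T-t+v$. For $r_{i+1}<\sqrt{T-t}\le r_i$, it follows that
\[
 \frac{u(\rho\sqrt{T-t},t)}{\sqrt{2k(T-t)}}-1=\frac{c_i}2\bigl(\Hm_2(\rho)+o(1)\bigr)
\]
locally uniformly in $\rho$. Put $\tau=-\log(T-t)$. By \cite[Thm.~1.4]{SWX}, in the Gaussian $L^2$ norm the left side either decays exponentially in $\tau$ or equals $\Hm_2/(4\tau)+o(1/\tau)$. The second alternative is the definition of a nondegenerate neckpinch. The first is excluded by $c_{i+1}/c_i\to1$. Hence $c_i\sim1/(4|\log r_i|)$, which proves \eqref{eq:expansion}.

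Otherwise $|c_i|\le4C_1\delta_i$, and hence $\delta_{i+1}\le\frac23\delta_i$, for all large $i$. In this case
\[
 \mu_*=\sup\{\mu:\|v\|_r=O(r^\mu)\}>2.
\]

\emph{Step 2: finite $\mu_*$.} Let $m=\lfloor\mu_*\rfloor$, and choose $\mu$ with
\[
 \mu_*<\mu<\min\{m+1,\ \mu_*+\beta(\mu_*-2)\}.
\]
Then $E(r)=O(r^\mu)$. Use Lemma~\ref{lem:step} with this $m$, with $C_0\theta^{m+1}\le\frac12\theta^\mu$, and with $r_i=\theta^i$. By \eqref{eq:decay}, $D(r_i)=O(r_i^\mu)$. By \eqref{eq:increment} and \eqref{eq:poly}, the polynomials $\Pi_{r_i}v$ converge to some $\psi\in\cH_m$, and $\|v-\psi\|_r=O(r^\mu)$. Since $\mu>\mu_*$, the polynomial $\psi$ is nonzero and its lowest term has degree $\mu_*$. Thus $\mu_*=m\ge3$ and $\psi=ch_m$ with $c\ne0$, as required.

\emph{Step 3: $\mu_*=\infty$ is impossible.} After a dilation, we may assume that the domain of $U$ lies in $\{s<1/2\}$. Fix a time $t_0$ strictly between the initial time and the first singular time. Let $\Sigma=\{U\ge t_0\}$, so that $\Gamma$ is the profile of $M(t_0)$. On $\Gamma$ we have $v=s+t_0-T$. This function is negative near the poles. It is real analytic away from them, since $u$ solves an analytic parabolic equation. So it has a finite number $Z$ of zeros, counted with multiplicity.

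Take an even integer $m>\max\{Z,2\}$, and apply Proposition~\ref{prop:fixed} to $P=1-y^m$ on $(-1,1)$. For small $\eps$, the function $v'=v_{\eps,\bp_\eps}-\eps$ is defined near $\Sigma$, and $v'=-\eps h_m+o(|X|^m)$ at the origin. If $\mu_*=\infty$, then $W=v-v'=\eps h_m+o(|X|^m)$. By Lemma~\ref{lem:nodal}, $W$ has at least $m$ zeros on $\Gamma$. On the other hand, $v'\to0$ uniformly near $\Sigma$ as $\eps\downarrow0$, and smoothly off the axis by \eqref{eq:bounds} and interpolation. So $W$ has at most $Z$ zeros on $\Gamma$ for small $\eps$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\eps=L^{-2}$, $U=U_{\eps,\bp_\eps}$ and $v=U+s$. We first find $r_*>0$ such that, for all small $\eps$, the only singular point in $B_{r_*}(X_j)$ is $X_j$. Translate $X_j$ to the origin.

Suppose that $m_j\ge3$. Choose $\eta>0$ such that $|\nabla_y\widehat{P_j}|\ge\eta|X|^{m_j-1}$ on the cone $|z|\le\eta|X|$. By \eqref{eq:fixed}, $\nabla_yU\ne0$ on this cone for $0<|X|<r_*$, with $r_*$ independent of $\eps$. Outside the cone we have $|\nabla s|\ge\eta|X|/k$. Interpolation between $\|\eps V_j\|_r\le C\eps r^2$ and the Hessian bound gives $|\nabla v|\le C\sqrt\eps\,|X|$. So $\nabla U\ne0$ there as well.

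Suppose that $m_j=2$, so that $d=1$, and assume $P''(y_j)>0$. By \eqref{eq:jets}, for small $r_*$ the function $\widehat\Phi_0-T_j$ has exactly two zeros on the half-circle $\Gamma$ of radius $r_*$. They are simple and lie off the axis, and the signs along $\Gamma$ are $+,-,+$. Let $X'$ be any singular point in $B_{r_*}$, and put $T'=U(X')$. The point $X'$ lies on the axis. Lemma~\ref{lem:linear} and $\bp_\eps\to0$ show that $X'\to0$ and $T'/\eps\to T_j$, uniformly over all such $X'$. The same lemma then shows that, for small $\eps$, the function $W=U+s-T'$ also has exactly two zeros on $\Gamma$, with signs $+,-,+$. By Proposition~\ref{prop:order} and Lemma~\ref{lem:nodal}, $X'$ must have order two with $c(r)>0$. Thus every singular point in $B_{r_*}$ is a nondegenerate neckpinch and a strict local minimum of $U(0,\cdot)$. Two such points would have a local maximum of $U(0,\cdot)$ between them, which would also be singular. Hence $X_j$ is the only one. If $P''(y_j)<0$, the same argument with the signs reversed shows that $X_j$ is a round point and the only singular point in $B_{r_*}$.

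We return to the original coordinates. Let
\[
 K'=\{U\ge0\}\cap\{y\in\overline{\Omega'}\}.
\]
By Lemma~\ref{lem:linear}, $s\le C\eps$ on $K'$, and $\eps^{-1}\nabla_yU-\nabla\Phi_0\to0$ uniformly there. Hence, for small $\eps$, the singular points in $K'$ are exactly $X_1,\dots,X_N$.

Consider the functions
\[
 \eps^{-1}U(\sqrt\eps\,z,y)=\eps^{-1}v(\sqrt\eps\,z,y)-s .
\]
By Lemma~\ref{lem:linear}, they converge locally uniformly to $\Phi_0(y)-s$, together with their $y$-derivatives. Their second $z$-derivatives are uniformly bounded, so the convergence is in $C^1_{\rm loc}$. It follows that $K'$ does not meet $\{y\in\partial\Omega'\}$, and that $\partial K'$ is a smooth hypersurface isotopic to $\{s=P(y),\ y\in\overline\Omega\}$. It is a component of $\{U=0\}$ consisting of regular points. So it is strictly mean-convex, and for $d=1$ it is a hypersurface of revolution. By Lemma~\ref{lem:comparison}, its arrival time is $U|_{K'}$.

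Set $M(0)=L\,\partial K'$. Its arrival time is $L^2U(X/L)$. The singular points are $(0,Ly_j)$, the singular times are $L^2\eps T_j=T_j$, and \eqref{eq:fixed} becomes \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a), and let $q_1<\dots<q_N$ be the axial coordinates of the singular points. The function $U(0,\cdot)$ vanishes at the two poles of $M(0)$, and its critical points are exactly the $q_j$. It is therefore strictly monotone on each complementary interval. By \eqref{eq:expansion} at $q_j$, the difference $T_{j+1}-T_j$ has the sign of $c(r)$, and $T_{j-1}-T_j$ has the sign of $(-1)^{m_j}c(r)$. This is \eqref{eq:sign}.

Assume (b), and let $y_j,c_j$ be as in the statement. Choose $y_0<y_1$ and $y_{N+1}>y_N$. Set $P=T_j+c_j(y-y_j)^{m_j}$ near $y_j$ for $1\le j\le N$. Set $P=y-y_0$ near $y_0$, and $P=y_{N+1}-y$ near $y_{N+1}$. By \eqref{eq:sign}, near both ends of each interval $(y_j,y_{j+1})$ the derivative $P'$ has the sign of $T_{j+1}-T_j$. After shrinking these neighborhoods, we can therefore extend $P$ smoothly with $P'\ne0$ on each of these intervals. Theorem~\ref{thm:general}, with $k=n-1$ and $\Omega=(y_0,y_{N+1})$, gives (a) and the last assertion.
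\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
List the pairs $(T_i,m_i)$ with odd $m_i$ by increasing time, followed by $(T_*,2)$. Then, for each $i$ with even $m_i$, append $(T_i,m_i)$ and $(T_*,2)$. This list satisfies \eqref{eq:sign}, so Theorem~\ref{thm:main} applies. The local maxima of $U(0,\cdot)$ are the points with time $T_*$. By \eqref{eq:expansion} they are round points, and the other singular points are neckpinches. If all $m_i$ are odd, then $U(0,\cdot)$ increases up to its maximum and decreases afterwards. Each $M(t)$ is then obtained by rotating a graph over a single interval, so it is connected.
\end{proof}

We close by deriving the asymptotics of \cite{AV} at a singular point $(0,q)$ with time $T$, order $m\ge3$ and coefficient $c$. Insert \eqref{eq:order} into the equation $U=t$. As $t\uparrow T$, this gives
\begin{align*}
 \frac{u(q+\rho\sqrt{T-t},t)}{\sqrt{2k(T-t)}}&=1+\frac c2(T-t)^{m/2-1}\bigl(\Hm_m(\rho)+o(1)\bigr),\\
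 \frac{u(q+\xi(T-t)^{1/m},t)}{\sqrt{2k(T-t)}}&\longrightarrow\sqrt{1+c\,\xi^m},
\end{align*}
locally uniformly in $\rho\in\R$ and in $\{1+c\,\xi^m>0\}$, respectively.

Suppose that $m$ is odd or $c<0$. Then $M(t)$ has a pole $X(t)$ at distance $(1+o(1))((T-t)/|c|)^{1/m}$ from $(0,q)$. At the pole $H=1/|\partial_yU|$, so \eqref{eq:expansion} gives
\[
 H(X(t))=\frac{1+o(1)}{m|c|^{1/m}}\,(T-t)^{-1+1/m}.
\]
In particular the singularity is of Type~II. With $H=H(X(t))$, consider the rescaled arrival times $H^2\bigl(U(X(t)+X/H)-t\bigr)$. Since $1/H=o(|X(t)-(0,q)|)$, their $y$-derivatives converge locally uniformly to $1$ or to $-1$, again by \eqref{eq:expansion}. By \eqref{eq:bounds}, they subconverge smoothly to a function $\pm y-b(|z|)$. Its level sets are entire rotationally symmetric translating graphs. Hence the flow, rescaled about the pole, converges to the bowl soliton.

\end{document}
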